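\documentclass[UKenglish]{lmcs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\Crefname{lem}{Lemma}{Lemmas}
\Crefname{thm}{Theorem}{Theorems}
\Crefname{cor}{Corollary}{Corollaries}
\Crefname{rem}{Remark}{Remarks}

\newcommand{\pfun}{\mathcal{P}}
\newcommand{\dfun}{\mathcal{D}}
\newcommand{\cfun}{\mathcal{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\ite}[3]{(#1\mathbin{?}#2:#3)}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\PSPACE}{\textsc{PSpace}}
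\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\ALC}{\mathcal{ALC}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Complexity of the Logics of Kantorovich-Rubinstein Duality]{The Complexity of the Logics of\\Generalized Kantorovich-Rubinstein Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Generalized Kantorovich-Rubinstein duality provides a coupling-based behavioural distance with a characteristic quantitative modal logic that has a single modality. Its main instances are expectation, upper expectation on convex sets of distributions, supremum, and the \emph{generally} modality of L\'evy-Prokhorov distance. We determine the complexity of reasoning in these logics. For expectation and upper expectation, satisfiability and validity are \EXP-complete, over both the non-expansive and the \L{}ukasiewicz propositional base. This holds although the largest truth value of a formula can be approximated to exponential precision in polynomial space. For supremum and \emph{generally}, satisfiability over the \L{}ukasiewicz base is \NEXP-complete, and so is concept satisfiability in \L{}ukasiewicz $\ALC$.

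  The lower bound for expectation rests on a simulation of Turing machines by purely convex constraints, in which a primal and a dual solution certify each other. The same simulation shows that global consequence is not recursively enumerable. It also shows that termination of single-path linear-constraint loops over the reals, from a given polytope of initial states, is undecidable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Behavioural distances between quantitative systems have two standard descriptions, one by couplings and one by price functions~\cite{BaldanEA18}. Each depends on a choice of modality, and Wild, Schr\"oder, Nora, K\"onig and Forster~\cite{WildEA25} speak of \emph{generalized Kantorovich-Rubinstein duality} when the two agree for the same modality. The classical instances are the expectation modality~$\mE$, for Kantorovich-Rubinstein distance, and the supremum modality~$\Diamond$, for Hausdorff distance. Wild et al.\ add the modality~$\mG$ (\emph{generally}), for L\'evy-Prokhorov distance, and upper expectation~$\mU$, for the Hausdorff-Kantorovich distance on convex sets of distributions.

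A principal reason to want such a duality is the logic that comes with it. Combining the modality with minimum, maximum and constant shifts gives a \emph{non-expansive} modal logic whose formulae witness all lower bounds on the behavioural distance. For~$\mE$, this is in essence the logic of van Breugel and Worrell~\cite{BreugelWorrell05}. Evaluating a formula on a given finite system is easy. But to use formulae as specifications, or to compare and simplify the witnesses that an algorithm has produced, one has to reason about all systems at once. This leads to the problems of satisfiability and validity.

For~$\Diamond$ and~$\mG$, non-expansive reasoning is in \PSPACE~\cite{GebhartEA25a,GebhartEA25b}, as it is for the usual two-valued modal logics, including probabilistic ones~\cite{SchroderPattinson09}. For expectation, the best upper bound known to us is exponential space~\cite{SchroderPattinson11}. Over the richer \L{}ukasiewicz base, which has truncated addition, the logics of~$\Diamond$ and~$\mG$ are in \NEXP~\cite{Hajek05,SchroderPattinson11,KulackaEA13}. We know of no earlier lower bound above \PSPACE\ for any of these logics. We close these gaps. The complexity of satisfiability is as follows, with new results in bold.
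\begin{center}
\begin{tabular}{llll}
  Distance & Modality & Non-expansive & \L{}ukasiewicz\\\hline
  Kantorovich-Rubinstein & $\mE$ & \textbf{ExpTime-complete} & \textbf{ExpTime-complete}\\
  Hausdorff-Kantorovich & $\mU$ & \textbf{ExpTime-complete} & \textbf{ExpTime-complete}\\
  Hausdorff & $\Diamond$ & in \PSPACE & \textbf{NExpTime-complete}\\
  L\'evy-Prokhorov & $\mG$ & in \PSPACE & \textbf{NExpTime-complete}
\end{tabular}
\end{center}
Validity is complete for the complementary classes. Thus reasoning in the standard quantitative logic of Markov chains provably takes exponential time, without any fixpoints or global assumptions. Under the usual complexity assumptions, the two columns also order the modalities in opposite ways: expectation is harder than supremum over the non-expansive base, and easier over the \L{}ukasiewicz base.

Both effects come from convexity. The vectors of expected values that a state can realize form a convex set. This reduces satisfiability to a linear program of exponential size (\cref{sec:upper}). It also obstructs hardness proofs, since a model can always mix two computations. As our main technical step, we show that convex constraints can nevertheless enforce the outcome of a computation (\cref{sec:duality}). We write this outcome as the difference of two convex quantities, and let the model supply a primal solution bounding one of them from above and a dual solution bounding the other from below. Both solutions are described by linear inequalities between consecutive time steps. A formula of polynomial size can impose these inequalities for exponentially many steps, and a global assumption can impose them forever (\cref{sec:expectation}). For~$\Diamond$ and~$\mG$ there is no mixing, and \L{}ukasiewicz formulae simulate nondeterministic computations directly (\cref{sec:lukasiewicz}).

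\subsubsection*{Related Work}
Upper expectation has been used to characterize distances and equivalences by de Alfaro et al.~\cite{AlfaroEA08} and Mio~\cite{Mio14}. Recent work on characteristic logics concerns expressiveness~\cite{HumeauEA25,GuthmannEA26} and the computation of distinguishing formulae~\cite{ForsterEA26}, not satisfiability. Decision procedures for related real-valued logics are given by Lucas and Mio~\cite{LucasMio22} and by Diaconescu et al.~\cite{DiaconescuEA18}.

Several of our ingredients are known. The simulation of Turing machines by piecewise linear maps follows Siegelmann and Sontag~\cite{SiegelmannSontag95}. Balaji et al.~\cite{BalajiEA19} prove that iterating a $(\max,+)$-program is \EXP-complete, and \cref{lem:maxlinear} is a variant of their result. We also use Savitch's recursive doubling~\cite{Savitch70} and Balas's description of the convex hull of a union of polytopes~\cite{Balas98}. Encodings of words in truth values underlie the undecidability of \L{}ukasiewicz modal logics with global assumptions~\cite{CeramiStraccia13,Vidal22}. Chodil and Ku\v{c}era~\cite{ChodilKucera24,ChodilKucera25} prove PCTL satisfiability undecidable by imposing global constraints on the probabilities of short paths. This is the closest precursor of \cref{thm:global}; what is new there is that a conjunction of linear inequalities suffices. For linear-constraint loops, undecidability is known for extensions with several paths or irrational coefficients over the integers~\cite{BenAmramEA12}; see~\cite{BenAmramEA25} for a survey. We have not found \cref{cor:loops} in the literature.

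\section{Preliminaries}\label{sec:preliminaries}

\noindent Order, maxima and the operation $x^+=\max(x,0)$ are taken coordinatewise on vectors. We write $x(i)$ for the $i$-th coordinate of~$x$, and $e_1$ for the first unit vector. Rational numbers are encoded in binary.

\subsubsection*{Modalities}
Let $\pfun X$, $\dfun X$ and $\cfun X$ consist of the subsets of~$X$, the finitely supported distributions on~$X$, and the non-empty convex subsets of $\dfun X$, respectively. For $f\colon X\to[0,1]$, put
\begin{align*}
  \Diamond f(A)&=\sup f[A] &&(A\in\pfun X), &
  \mG f(\mu)&=\inf\{a\ge0\mid\mu(f>a)\le a\} &&(\mu\in\dfun X),\\
  \mE f(\mu)&=\Ex_\mu(f) &&(\mu\in\dfun X), &
  \mU f(A)&=\sup\{\Ex_\mu(f)\mid\mu\in A\} &&(A\in\cfun X).
\end{align*}
Since $a\mapsto\mu(f>a)$ is antitone and right-continuous, we have for $a\in[0,1]$
\begin{equation}\label{eq:generally}
  \mG f(\mu)\le a\iff\mu(f>a)\le a,\qquad \mG f(\mu)\ge a\iff\mu(f\ge a)\ge a.
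\end{equation}
All four modalities are monotone. If $f$ changes by at most~$\delta$ pointwise, and each distribution involved changes by at most~$\delta'$ in $\ell_1$-norm, then their values change by at most $\delta+\delta'$.

\subsubsection*{Logics}
Fix one of these modalities~$\heartsuit$, with associated functor~$F$. \emph{\L{}ukasiewicz formulae} are given by
\[
  \phi,\psi::=p\mid c\mid\neg\phi\mid\phi\land\psi\mid\phi\oplus\psi\mid\heartsuit\phi,
\]
where $p$ is an atom and $c\in[0,1]$ is rational. A formula is \emph{non-expansive} if every occurrence of~$\oplus$ has a constant as one argument. Up to atoms and negation, this is the language of~\cite{WildEA25}. We put $\phi\lor\psi=\neg(\neg\phi\land\neg\psi)$ and $\phi\ominus\psi=\neg(\neg\phi\oplus\psi)$.

A \emph{model} is a coalgebra $\xi\colon X\to FX$ together with a map $\sem p\colon X\to[0,1]$ for each atom. It is \emph{crisp} if atoms take only the values $0$ and~$1$. The connectives $\neg,\land,\oplus$ are interpreted by $1-a$, $\min(a,b)$ and $\min(1,a+b)$, and $\sem{\heartsuit\phi}(x)=\heartsuit\sem\phi(\xi(x))$. When $F=\dfun$, we write $X_0=x,X_1,X_2,\dots$ for the Markov chain started in a state~$x$.

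We write $\max\phi$ for the supremum of $\sem\phi(x)$ over all states of all models; \cref{lem:small} shows that it is attained. Given~$\phi$ and a rational~$\theta$, the \emph{satisfiability} problem asks whether $\max\phi\ge\theta$. The \emph{validity} problem asks whether $\sem\phi\ge\theta$ everywhere, that is, whether $\max\neg\phi\le1-\theta$. Our upper bounds allow shared subformulae, and our lower bounds do not use them.

\section{Small Models and Upper Bounds}\label{sec:upper}

\noindent Fix a formula~$\phi$ with $m$ subformulae. Let $S_j$ be the set of subformulae of modal depth at most~$j$, and let $T_j\subseteq[0,1]^{S_j}$ be the set of vectors of truth values that occur at states of models. A \emph{tree model} is a finite tree in which the successor structure of each inner node is supported on its children, and each leaf is its own only successor. Everything in this section also holds with all models restricted to be crisp.

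\begin{lem}\label{lem:small}
  For each of the four modalities, $T_j$ is compact. Each of its elements occurs at the root of a tree model of height~$j$ and branching at most $B=(m+1)^2$, in which convex sets have at most~$m$ generators.
\end{lem}
\begin{proof}
  The set $T_0$ is a continuous image of the compact set of valuations. The vector in $T_{j+1}$ of a state~$x$ depends continuously on the atoms at~$x$ and on the values of the modality on the coordinate functions of~$T_j$, taken at the image $t\in FT_j$ of $\xi(x)$. We replace~$t$ by an element supported on at most~$B$ points that yields the same values.

  For~$\Diamond$ and $t\neq\emptyset$, choose for each coordinate a maximizer in the closure of~$t$; it lies in~$T_j$ by induction. For~$\mE$, Carath\'eodory's theorem gives a distribution on $m+1$ points with the same barycentre. For~$\mG$, it suffices by~\eqref{eq:generally} to preserve two probabilities for each coordinate, which takes $2m+1$ points. For~$\mU$, the barycentres of the members of~$t$ lie in the compact set $\conv T_j$. Choose for each coordinate a maximizer in the closure of the set of these barycentres, and represent it by $m+1$ points.

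  Conversely, any such finite data are realized by putting a new root above tree models for the chosen points. Hence $T_{j+1}$ is a finite union of continuous images of compact sets of points, weights and valuations.
\end{proof}

\noindent The lemma bounds the shape of a model, but not the precision of the numbers in it. Precision is the only obstacle to polynomial space:

\begin{thm}\label{thm:approx}
  For each of the four modalities, $\max\phi$ can be approximated within $2^{-k}$ in space polynomial in~$k$ and the size of the \L{}ukasiewicz formula~$\phi$.
\end{thm}
\begin{proof}
  Take an optimal tree model as in \cref{lem:small}, and round all atoms and distributions to multiples of $2^{-q}$. Each changes by at most $\delta=2B2^{-q}$. List the subformulae so that each comes after its own subformulae. By induction, the value of the $i$-th one changes by at most $2^i\delta$ at every node. So a polynomial~$q$ gives total error at most $2^{-k}$.

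  In a rounded tree model, the values on~$S_j$ at nodes of height~$j$ are multiples of $1/(L2^{q(j+1)})$, where $L$ is the product of the denominators in~$\phi$. Whether a vector is realized in such a model can therefore be decided in alternating polynomial time: guess the atoms, the successor structure and the vectors of the children, check the semantic clauses, and continue universally with a child. It remains to enumerate the vectors at the root.
\end{proof}

\noindent For exact reasoning about~$\Diamond$ and~$\mG$, we recall the known bound.

\begin{lem}[cf.~\cite{SchroderPattinson11}]\label{lem:nexp}
  For $\heartsuit\in\{\Diamond,\mG\}$, the problems $\max\phi\ge\theta$ and $\max\phi>\theta$ are in \NEXP.
\end{lem}
\begin{proof}
  Guess the shape of a tree model. At each node, guess which term attains the minimum in each clause for $\land$ and~$\oplus$. For each $\Diamond\psi$, guess a child attaining the maximum. For each $\mG\psi$, guess how its value compares with the value of~$\psi$ at each child. By~\eqref{eq:generally}, what remains is an exponentially large system of strict and non-strict linear inequalities in the truth values and probabilities. This is solvable in time polynomial in its size~\cite{Khachiyan79}.
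\end{proof}

\noindent With expectations, probabilities are multiplied by truth values. However, these products disappear when we pass to cones, and so does the need to guess.

\begin{thm}\label{thm:upper}
  For $\heartsuit\in\{\mE,\mU\}$ and \L{}ukasiewicz formulae~$\phi$, the number $\max\phi$ is rational and computable in exponential time.
\end{thm}
\begin{proof}
  Let $K_j=\{(r,r\tau)\mid r\ge0,\ \tau\in\conv T_j\}$. We describe $K_j$ as a projection of the solution set of a system of homogeneous linear inequalities.

  A \emph{pattern}~$\pi$ selects, for each subformula in~$S_j$ of the form $\psi\land\chi$ or $\psi\oplus\chi$, a term attaining the minimum in its semantic clause. In the crisp case, it also selects the values of the atoms. There are at most $2^m$ patterns. Under a pattern, the propositional clauses are linear equations and inequalities, which we homogenize by multiplying their constant terms by~$r$. Let $K_j^\pi$ consist of the pairs $(r,\tau)$ with $r\ge0$ and $0\le\tau\le r$ that satisfy these constraints and, if $j>0$, the following one.
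  \begin{itemize}
  \item For~$\mE$: there is $(r,z)\in K_{j-1}$ such that $\tau(\mE\psi)=z(\psi)$ for all $\mE\psi\in S_j$.
  \item For~$\mU$: there are $(r,z_\psi)\in K_{j-1}$, one for each $\mU\psi\in S_j$, such that $\tau(\mU\psi)=z_\psi(\psi)\ge z_\chi(\psi)$ for all $\mU\psi,\mU\chi\in S_j$.
  \end{itemize}
  By the proof of \cref{lem:small}, $(1,\tau)\in K_j^\pi$ iff $\tau$ is an element of~$T_j$ that conforms to~$\pi$. The only point of $K_j^\pi$ with $r=0$ is the origin. As each $K_j^\pi$ is a convex cone, it follows that $K_j$ is the Minkowski sum $\sum_\pi K_j^\pi$.

  This describes $K_j$ using at most $m2^m$ copies of the system for $K_{j-1}$, and $2^m$ times polynomially many further constraints. The system for~$K_m$ thus has size $2^{O(m^2)}$ times a polynomial in the size of~$\phi$. Finally, $\max\phi$ is the maximum of $\tau(\phi)$ subject to $(1,\tau)\in K_m$, which is a linear program~\cite{Khachiyan79}.
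\end{proof}

\begin{rem}
  The \PSPACE\ entries of the table have a simple explanation. Thresholds can be pushed through the non-expansive connectives, through~$\Diamond$ on finite models, and through~$\mG$ by~\eqref{eq:generally}. This turns $\phi\ge\theta$ into a two-valued relational or probabilistic modal formula. We will see that no such translation can work in polynomial time for~$\mE$, unless $\PSPACE=\EXP$.
\end{rem}

\section{Computation by Duality}\label{sec:duality}

\noindent We now translate computations into linear inequalities. A \emph{machine} has one two-way infinite tape over $\{0,1\}$, with blank symbol~$0$, and two transition functions, which coincide if the machine is deterministic. It halts by entering one of two states $\acc$ and $\rej$, which it never leaves. Its input is a finite initial tape content.

\begin{lem}\label{lem:relu}
  For every machine there are rational square matrices $A_0,A_1$, equal if the machine is deterministic, with the following property. From an input one can compute in polynomial time a rational vector~$c$ with entries in $[0,1]$ such that the sequences
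  \[
    x_0=c,\qquad x_{t+1}=(A_{b_t}x_t)^+\qquad(b_t\in\{0,1\})
  \]
  represent exactly the computations on that input. There is a coordinate $\acc$ such that $x_t(\acc)=1$ if $t=4k$ and the computation is in state $\acc$ after $k$ steps, and $x_t(\acc)=0$ otherwise. The same holds for $\rej$.
\end{lem}
\begin{proof}
  Let $l_1l_2\dots$ be the tape to the left of the head, read outwards, and let $r_1r_2\dots$ be the rest, starting at the head. Represent a configuration by the constant~$1$, an indicator~$q_s$ for each state~$s$, and the numbers $l=\sum_k2l_k3^{-k}$ and $r=\sum_k2r_k3^{-k}$. We compute one step by four maps of the form $x\mapsto(Ax)^+$, each of which also copies the non-negative quantities needed later.

  The first map computes $(3r-1)^+$ and $(3r-2)^+$, whose difference is~$r_1$, and does the same for~$l$. The second computes, for each state~$s$ and bits $i,i'$, the indicator
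  \[
    \iota=(q_s+[l_1=i]+[r_1=i']-2)^+
  \]
  of the \emph{case} $(s,i,i')$; here, $[l_1=i]$ is $l_1$ or $1-l_1$, and similarly for~$r_1$. In each case and for each transition function, the new values of $l$ and~$r$ are affine in $l$ and~$r$. If the machine writes~$o$, they are $(l+2o)/3$ and $3r-2i'$ for a move to the right, and $3l-2i$ and $2i/3+(2o+3r-2i')/9$ for a move to the left. Each such expression~$y$ is at most~$3$, and non-negative if its case applies. So $(y-3+3\iota)^+$ equals~$y$ if the case applies and~$0$ otherwise. The third map computes all these numbers. The fourth sums them, and the indicators, over the cases to obtain the next configuration under the transition function~$b$. Only this map depends on~$b$.

  Now take the direct sum of the four domains, and let $A_b$ map each summand to the next one, cyclically. Since all four maps preserve~$0$, only one summand is non-zero at any time.
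\end{proof}

\noindent Next, we remove negative coefficients.

\begin{defn}
  A \emph{max-linear system} of dimension $d\ge2$ consists of non-negative rational $d\times d$ matrices $P,Q$ with row sums at most~$\frac12$, and a rational vector $c\in[0,1]^d$. Its \emph{trajectory} and its \emph{outcome} at a horizon $N\le\infty$ are
  \[
    g_0=c,\qquad g_{t+1}=\max(Pg_t,Qg_t),\qquad \Delta_N=\sum_{t<N}\bigl(g_t(1)-g_t(2)\bigr).
  \]
\end{defn}
\noindent Note that all entries of~$g_t$ lie in $[0,2^{-t}]$.

\begin{lem}\label{lem:maxlinear}
  For every deterministic machine there are $P,Q$, and for each input a vector~$c$ computable in polynomial time, that form a max-linear system with the following property. If the machine does not halt, then $\Delta_\infty=0$. If it halts after $T$ steps and $4T+2\le N\le\infty$, then $\Delta_N$ is positive if it accepts and negative if it rejects.
\end{lem}
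\begin{proof}
  Write the matrix of \cref{lem:relu} as $A=A'-A''$ with $A',A''\ge0$. Start with $y_0=x_0$ and $z_0=0$, and put
  \[
    y_{t+1}=\max(A'y_t+A''z_t,\ A''y_t+A'z_t),\qquad z_{t+1}=A''y_t+A'z_t.
  \]
  Then $y_t-z_t=x_t$ by induction. Add two coordinates, numbered $1$ and~$2$, that start at~$0$ and have the values $y_t(\acc)+z_t(\rej)$ and $z_t(\acc)+y_t(\rej)$ at time $t+1$. The whole recurrence has the form $g\mapsto\max(Pg,Qg)$ with $P,Q\ge0$. Multiply $P$ and~$Q$ by a rational $\kappa>0$ that makes their row sums at most~$\frac12$. This multiplies~$g_t$ by~$\kappa^t$, so $g_{t+1}(1)-g_{t+1}(2)=\kappa^{t+1}(x_t(\acc)-x_t(\rej))$.
\end{proof}

\noindent Each sum $\sum_tg_t(i)$ is the value of a minimization problem, in which one bounds the trajectory from above. It is also the value of the dual maximization problem, in which a flow is sent backwards in time. We use the first description for $i=2$ and the second for $i=1$.

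\begin{defn}\label{def:certificate}
  A \emph{certificate} of length $N\le\infty$ is a sequence of non-negative vectors $w_t=(u_t,\alpha_t,\beta_t,a_t,\rho_t)\in(\real^d)^3\times\real^2$, indexed by the natural numbers $t\le N$, that satisfies the following inequalities.
  \begin{itemize}
  \item \emph{Start}: $u_0\ge c$ and $\rho_0\le1$.
  \item \emph{Step}: for all $t<N$,
    \begin{gather*}
      u_{t+1}\ge Pu_t,\qquad u_{t+1}\ge Qu_t,\qquad a_t\ge a_{t+1}+u_t(2),\\
      \rho_{t+1}\le\rho_t,\qquad \alpha_t+\beta_t\le\rho_te_1+P^\top\alpha_{t+1}+Q^\top\beta_{t+1}.
    \end{gather*}
  \item \emph{End}: $\alpha_N+\beta_N\le0$, if $N$ is finite.
  \end{itemize}
  Its \emph{gain} is $\gain(w_0)=(\alpha_0+\beta_0)\cdot c-a_0$.
\end{defn}
\noindent We write the scalar step inequalities as $\ell_i(w_t,w_{t+1})\ge0$ for $i\in I$. The functions~$\ell_i$ are linear, without constant term, and do not depend on $t$ or~$c$.

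\begin{lem}\label{lem:certificate}
  For every max-linear system, the following hold.
  \begin{enumerate}
  \item\label{item:exists} For each $N\le\infty$, there is a certificate with gain $\Delta_N$ and $\|w_t\|_1\le d+5$ for all~$t$.
  \item\label{item:robust} If $N$ is finite and non-negative vectors $w_0,\dots,w_N$ violate each scalar inequality by at most $\sigma\ge0$, then $\gain(w_0)\le\Delta_N+(N+1)(d+4)\sigma$.
  \item\label{item:infinite} Every bounded certificate of infinite length has gain at most $\Delta_\infty$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Throughout, put $f_t=\alpha_t+\beta_t$.

  (\ref{item:exists}) Take $u_t=g_t$, $\rho_t=1$ and $a_t=\sum_{t\le s<N}g_s(2)$. Form a matrix~$M_t$ by selecting each row from $P$ or~$Q$ so that $M_tg_t=g_{t+1}$. Let
  \[
    f_t=\sum_{t\le s<N}M_t^\top\cdots M_{s-1}^\top e_1,
  \]
  where the product is empty for $s=t$. Then $\|f_t\|_1\le2$ and $f_t=e_1+M_t^\top f_{t+1}$ for $t<N$. Assign each entry of~$f_{t+1}$ to $\alpha_{t+1}$ or $\beta_{t+1}$, according to whether the corresponding row of~$M_t$ was selected from $P$ or~$Q$. Put $\alpha_0=f_0$ and $\beta_0=0$. All inequalities hold, and $f_0\cdot c=\sum_{s<N}g_s(1)$.

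  (\ref{item:robust}) By induction, $\rho_t\le1+(t+1)\sigma$, and $u_t\ge g_t-2\sigma$ since row sums are at most~$\frac12$. Hence $a_0\ge\sum_{t<N}g_t(2)-3N\sigma$. Multiplying the last step inequality by~$g_t$ and using $(t+1)2^{-t}\le1$ gives
  \begin{align*}
    f_t\cdot g_t&\le\rho_tg_t(1)+\alpha_{t+1}\cdot Pg_t+\beta_{t+1}\cdot Qg_t+d\sigma\\
    &\le g_t(1)+f_{t+1}\cdot g_{t+1}+(d+1)\sigma.
  \end{align*}
  Since $f_N\cdot g_N\le d\sigma$, summation yields $f_0\cdot c\le\sum_{t<N}g_t(1)+(N+1)(d+1)\sigma$. Subtract the bound on~$a_0$.

  (\ref{item:infinite}) The same calculation with $\sigma=0$ gives $\gain(w_0)\le\Delta_N+f_N\cdot g_N$ for every finite~$N$. The last term tends to~$0$.
\end{proof}

\noindent This has a consequence outside logic. A \emph{single-path linear-constraint loop} over the reals is a rational polyhedron $R\subseteq\real^k\times\real^k$. It \emph{terminates} from a set~$J$ if there is no infinite sequence with $w_0\in J$ and $(w_t,w_{t+1})\in R$ for all~$t$.

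\begin{cor}\label{cor:loops}
  There is a bounded single-path linear-constraint loop over the reals for which termination from a given rational polytope is undecidable.
\end{cor}
\begin{proof}
  Take a deterministic machine with an undecidable halting problem that halts only by rejecting. Let $R$ be given by the step inequalities, and~$J$ by the start inequalities and $\gain\ge0$. In both, restrict all coordinates to $[0,d+5]$. By \cref{lem:certificate}, an infinite sequence exists iff $\Delta_\infty\ge0$. By \cref{lem:maxlinear}, this means that the machine does not halt.
\end{proof}

\section{Expectation and Convex Powerset}\label{sec:expectation}

\noindent The lower bounds for $\mE$ and~$\mU$ need only a small part of the non-expansive logic, without any shifts.

\begin{defn}
  Write $\ite p\phi\psi$ for $(p\land\phi)\lor(\neg p\land\psi)$. \emph{Concave formulae} are given by
  \[
    \phi,\psi::=c\mid\phi\land\psi\mid\ite p\phi\psi\mid\mE\phi\qquad(\tfrac12\le c\le1).
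  \]
  In the logic of~$\mU$, we read $\mE$ as the lower expectation $\neg\mU\neg$.
\end{defn}
\noindent In a crisp model, $\ite p\phi\psi$ is a case distinction. A Markov chain can be viewed as a model for~$\mU$ whose convex sets are singletons, without changing any values. The next lemma therefore lets us work with crisp Markov chains throughout.

\begin{lem}\label{lem:rounding}
  For every model for $\mE$ or~$\mU$, there is a crisp Markov chain on the same states in which every concave formula has at least the same value at every state.
\end{lem}
\begin{proof}
  In the case of~$\mU$, select a distribution from each convex set. Round the values of atoms to~$1$ if they are at least~$\frac12$, and to~$0$ otherwise. All concave formulae have values at least~$\frac12$ in the resulting chain. We argue by induction; the steps for $\land$ and~$\mE$ follow from monotonicity. If $\sem p(x)\ge\frac12$, then the old value of $\ite p\phi\psi$ at~$x$ is at most the maximum of~$\frac12$ and the old value of~$\phi$. This is at most the new value of~$\phi$, which is the new value of $\ite p\phi\psi$. The other case is symmetric.
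\end{proof}

\noindent We store a certificate in the probabilities of words. Fix one atom~$p$, so that every sequence of states in a crisp chain spells a binary word. Fix also a rational $\eta>0$. For $h\colon\{0,1\}^j\to\mathbb{Q}$ with $|\eta h|\le\frac14$, define a concave formula
\[
  \lin h=\begin{cases}
    \frac34+\eta h & \text{if $j=0$},\\
    \mE\lin{h(0\,\cdot)} & \text{if $j>0$ and $h$ does not depend on the first letter},\\
    \mE\ite p{\lin{h(1\,\cdot)}}{\lin{h(0\,\cdot)}} & \text{otherwise}.
  \end{cases}
\]
Its value at~$x$ is $\frac34+\eta\,\Ex(h(\text{word spelled by }X_1,\dots,X_j))$. Every rational affine function of the probabilities of the words of length~$j$ is the expectation of such an~$h$, and we apply the notation $\lin{-}$ to these affine functions as well.

\begin{thm}\label{thm:hard}
  For concave formulae~$\Phi$ with one atom, it is \EXP-hard to distinguish $\max\Phi>\frac34$ from $\max\Phi<\frac34$. This holds for both $\mE$ and~$\mU$, and also over crisp models.
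\end{thm}
\begin{proof}
  Fix a deterministic machine that decides an \EXP-complete problem in exponential time. Given an input, take the system of \cref{lem:maxlinear} and a polynomially bounded~$n$ such that $N=2^n-1$ is a sufficient horizon. Thus $\Delta_N\neq0$, and we have to determine its sign.

  \emph{The formula.} Choose a constant~$r$ and assign distinct words of length~$r$ to the $3d+2$ coordinates of a certificate and to two further symbols, \emph{slack} and \emph{blank}. Put $\delta=2^{-n}/(d+6)$. For a state~$x$ and an \emph{address} $v\in\{0,1\}^j$, let $w^v(x)\in\real^{3d+2}$ be the vector whose $k$-th coordinate is
  \[
    \delta^{-1}\Pr(X_1,\dots,X_{j+r}\text{ spell }v\text{ followed by the word for }k).
  \]
  Let $\sigma_j(x)$ be $\delta^{-1}$ times the probability that $X_{j+1},\dots,X_{j+r}$ spell \emph{slack}. For $i\in I$, let
  \[
    \link_{j,i}(x)=\ell_i\bigl(w^{01^j}(x),w^{10^j}(x)\bigr).
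  \]
  We identify addresses of length~$n$ with the numbers $0,\dots,N$ in binary, and write~$w_t$ for the vector at address~$t$. Each scalar start or end inequality has the form $e\ge0$, where $e$ is affine in $w_0$ or~$w_N$. With $L=2^n(d+4)$, define
  \begin{gather*}
    C_0=\lin{\sigma_0},\qquad C_{j+1}=\mE C_j\land\bigwedge_{i\in I}\lin{\sigma_{j+1}+\link_{j,i}},\\
    \Phi=C_n\land\bigwedge_e\lin{\sigma_n+e}\land\lin{\gain(w_0)-L\sigma_n}.
  \end{gather*}
  All coefficients are at most singly exponential, so a suitable~$\eta$ has polynomially many bits. Each function~$h$ used here is independent of the address, apart from at most two exceptional addresses. So $\lin h$ has $O(n^2)$ connectives and can be constructed in polynomial time, and $\Phi$ can be too.

  Since $\sigma_{j+1}(x)=\Ex(\sigma_j(X_1))$, induction gives $\sem{C_j}=\frac34+\eta(\sigma_j-V_j)$ on crisp chains, where
  \begin{equation}\label{eq:violation}
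    V_0=0,\qquad V_{j+1}(x)=\max\bigl(\Ex(V_j(X_1)),\ \max_{i\in I}(-\link_{j,i}(x))\bigr).
  \end{equation}
  In particular, $V_j\ge0$.

  \emph{Soundness.} Suppose that $\sem\Phi(x)\ge\frac34$. By \cref{lem:rounding}, we may assume that the model is a crisp chain. Put $\sigma=\sigma_n(x)$, so that $V_n(x)\le\sigma$. Two consecutive addresses $t,t+1$ have the form $v01^j$ and $v10^j$, where $v$ has length $k=n-j-1$. Let $Z$ be the indicator of the event that $X_1,\dots,X_k$ spell~$v$. By the Markov property, linearity of~$\ell_i$ and~\eqref{eq:violation},
  \[
    \ell_i(w_t(x),w_{t+1}(x))=\Ex\bigl(Z\cdot\link_{j,i}(X_k)\bigr)\ge-\Ex(V_{j+1}(X_k))\ge-V_n(x)\ge-\sigma.
  \]
  The other conjuncts of~$\Phi$ say that the start and end inequalities are violated by at most~$\sigma$, and that the gain is at least $L\sigma$. By \cref{lem:certificate}(\ref{item:robust}), $L\sigma\le\Delta_N+L\sigma$. So $\Delta_N\ge0$, and the machine accepts. As $\max\Phi$ is attained, rejection therefore implies $\max\Phi<\frac34$.

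  \emph{Completeness.} Suppose that $\Delta_N>0$. Take the certificate $(w_t)$ of \cref{lem:certificate}(\ref{item:exists}), and put $\sigma=\Delta_N/(2L)\le1$. Build a complete binary tree of height~$n$, with all transition probabilities~$\frac12$, in which the path to the $t$-th leaf spells~$t$. Below this leaf, attach a tree of height~$r$ that spells the word for~$k$ with probability $w_t(k)/(d+6)$, \emph{slack} with probability $\delta\sigma$, and \emph{blank} otherwise. This is possible because $\|w_t\|_1\le d+5$.

  At the root, the vectors at the addresses of length~$n$ are the given~$w_t$, and $\sigma_n=\sigma$. At a node of depth $k=n-j-1$, the value of $\link_{j,i}$ is $2^k\ell_i(w_t,w_{t+1})\ge0$ for the appropriate~$t$. Hence $V_n=0$ at the root. The last conjunct of~$\Phi$ has value $\frac34+\eta L\sigma$, and all others have value at least $\frac34+\eta\sigma$. So $\max\Phi>\frac34$.
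\end{proof}

\noindent Together with \cref{thm:upper}, this gives our main result.

\begin{thm}\label{thm:main}
  For the modalities $\mE$ and~$\mU$, satisfiability and validity are \EXP-complete. This holds over both the non-expansive and the \L{}ukasiewicz base, and over both arbitrary and crisp models.\qed
\end{thm}

\noindent The same bounds apply to two basic questions about distinguishing formulae.

\begin{cor}
  In these logics, it is \EXP-complete to decide whether two formulae are equivalent, and whether a formula takes different values at some two states.
\end{cor}
\begin{proof}
  For membership, compute the maxima of $\phi\ominus\psi$ and $\psi\ominus\phi$, respectively of $\phi$ and~$\neg\phi$. For hardness, consider $\Phi\lor\frac34$. It is equivalent to~$\frac34$ iff $\max\Phi\le\frac34$. Moreover, it takes the value~$\frac34$ at any state of a crisp chain where $\sigma_n=0$.
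\end{proof}

\begin{rem}
  The undiscounted version of the logic of van Breugel and Worrell~\cite{BreugelWorrell05} has no atoms. Instead, it has a subprobability kernel and an expectation modality for each action. \Cref{thm:main} carries over. In the upper bound, use a separate point $(r',z)\in K_{j-1}$ with $r'\le r$ for each action. In the lower bound, read~$p$ as the total probability of a second action. Missing probability of the first action can be redirected to any state without decreasing the value of a concave formula.
\end{rem}

\subsection{Global Assumptions}
Say that a model \emph{respects} a formula~$\Gamma$ if $\sem\Gamma\ge\frac34$ at all its states. A single such assumption replaces the doubling construction and removes the bound on the horizon.

\begin{thm}\label{thm:global}
  There is a fixed concave formula~$\Gamma$ such that, for both $\mE$ and~$\mU$, neither of the following sets of concave formulae~$\Phi$ is recursively enumerable:
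  \begin{enumerate}
  \item those with $\sem\Phi\ge\frac34$ at some state of some model respecting~$\Gamma$;
  \item those with $\sem\Phi\le\frac34$ at all states of all models respecting~$\Gamma$.
  \end{enumerate}
  In particular, global consequence has no complete effective axiomatization.
\end{thm}
\begin{proof}
  Apply \cref{lem:maxlinear} to a universal deterministic machine. Use $r$ atoms, so that each state of a crisp chain carries a label in $\{0,1\}^r$, and assign labels to the coordinates of a certificate and to \emph{blank}. Let $w(x)$ have $k$-th coordinate $(d+6)\Pr(X_1\text{ has label }k)$, and let $w'(x)=\Ex(w(X_1))$. An affine function~$e$ of $w$ and~$w'$ is the expectation of a function of the labels of $X_1$ and~$X_2$. Nested case distinctions therefore give a concave formula $\lin e$ with value $\frac34+\eta e$, for a sufficiently small fixed~$\eta$. With $e\ge0$ ranging over the start inequalities, put
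  \[
    \Gamma=\bigwedge_{i\in I}\lin{\ell_i(w,w')},\qquad \Phi=\bigwedge_e\lin{e(w)}\land\lin{\gain(w)}.
  \]
  In a crisp chain respecting~$\Gamma$, the bounded sequence $w_t=\Ex(w(X_t))$ satisfies the step inequalities. By \cref{lem:rounding} and \cref{lem:certificate}(\ref{item:infinite}), a state with $\sem\Phi\ge\frac34$ in any model respecting~$\Gamma$ thus implies $\Delta_\infty\ge0$. Likewise, $\sem\Phi>\frac34$ implies $\Delta_\infty>0$.

  Conversely, an infinite certificate with $\|w_t\|_1\le d+6$ defines a chain respecting~$\Gamma$. Its states are the pairs $(t,k)$, labelled by~$k$. Such a state moves to $(t+1,k')$ with probability $w_t(k')/(d+6)$, and otherwise to $(t+1,\textit{blank})$. If $\Delta_\infty\ge0$, the certificate of \cref{lem:certificate}(\ref{item:exists}) gives $\sem\Phi\ge\frac34$ at the states $(0,k)$. If $\Delta_\infty>0$, modify it as follows: add $\zeta2^{-t}$ to all entries of~$u_t$, add $\zeta2^{1-t}$ to~$a_t$, and multiply $\alpha_t,\beta_t,\rho_t$ by $1-\zeta$. The step inequalities persist. For small $\zeta>0$, the start inequalities become strict and the gain stays positive, so $\sem\Phi>\frac34$.

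  Hence $\Phi$ belongs to the first set iff the machine does not reject, and to the second iff it does not accept.
\end{proof}

\begin{cor}
  Satisfiability in the quantitative probabilistic $\mu$-calculus~\cite{HuthKwiatkowska97,McIverMorgan07} with rational constants is undecidable, already for formulae with one greatest fixpoint.
\end{cor}
\begin{proof}
  On a Markov chain, the value of $\nu Y.\,(\frac34\land\Gamma\land\mE Y)$ is at most~$\frac34$ everywhere. It equals~$\frac34$ at a state iff the part of the chain reachable from that state respects~$\Gamma$. Take the conjunction with~$\Phi$ and the threshold~$\frac34$.
\end{proof}

\section{Hausdorff and L\'evy-Prokhorov Distance}\label{sec:lukasiewicz}

\noindent The modalities $\Diamond$ and~$\mG$ yield information about individual successors, where $\mE$ yields only averages. We need this in the following form.

\begin{lem}\label{lem:select}
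  Let $\heartsuit\in\{\Diamond,\mG\}$. Suppose that at some state, $\heartsuit\chi>\frac14$ and $\heartsuit\psi_i\le a_i$ for finitely many~$i$, where $\sum_ia_i<\frac14$. Then some successor satisfies $\chi>\frac14$ and $\psi_i\le a_i$ for all~$i$.
\end{lem}
\begin{proof}
  For~$\Diamond$, any successor with $\chi>\frac14$ will do. For~$\mG$, \eqref{eq:generally} shows that the event $\chi>\frac14$ has probability above~$\frac14$, while the event $\psi_i>a_i$ has probability at most~$a_i$.
\end{proof}

\begin{thm}\label{thm:nexp}
  For $\heartsuit\in\{\Diamond,\mG\}$ over the \L{}ukasiewicz base, satisfiability is \NEXP-complete and validity is \textup{co}\NEXP-complete.
\end{thm}
\begin{proof}
  By \cref{lem:nexp}, it suffices to show that distinguishing $\max\Phi>\frac12$ from $\max\Phi<\frac12$ is \NEXP-hard. Fix a machine for an \NEXP-complete problem. Given an input, choose a polynomially bounded $n\ge2$ such that all computations halt within $N/4$ steps, where $N=2^n$.

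  Let $d$ be the dimension in \cref{lem:relu}. Multiply $A_0,A_1$ by a common positive integer to obtain integer matrices $B_0,B_1$, and let the integer $M\ge1$ be at least twice each of their absolute row sums. The maps $F_b(x)=(B_bx)^+/M$ fix~$0$ and contract the supremum norm by a factor~$\frac12$. Put $\epsilon=1/(100dM)$. A \emph{run} is a sequence $x^*_0=\epsilon c$, $x^*_{k+1}=F_{b_k}(x^*_k)$. Runs stay in $[0,\epsilon]^d$, and $x^*_N(\acc)-x^*_N(\rej)$ is positive for accepting and negative for rejecting computations.

  \emph{The formula.} We use an atom~$p$ and three vectors $x,y,z$ of $d$ further atoms each. The latter always occur conjoined with~$\epsilon$, which we suppress in the notation. They are meant to hold the first, middle and last vector of a segment of a run. Put
  \[
    V_0=\bigwedge_{b\in\{0,1\}}\ \bigvee_{i\le d}\bigl|Mz(i)-(B_bx)^+(i)\bigr|.
  \]
  This is expressible with $\oplus$, $\ominus$ and~$\lor$, since the sums of the positive and of the negative terms are at most $M\epsilon\le1$. Let $V_{j+1}$ be the disjunction of $\heartsuit V_j$, $\frac12\ominus\heartsuit p$, $\frac12\ominus\heartsuit\neg p$, and all formulae
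  \[
    \heartsuit(\chi\land q(i))\ominus q'(i)\qquad\text{and}\qquad\heartsuit\bigl(\chi\land(\epsilon\ominus q(i))\bigr)\ominus(\epsilon\ominus q'(i)),
  \]
  where $i\le d$ and $(\chi,q,q')$ is one of $(p,x,x)$, $(p,z,y)$, $(\neg p,x,y)$, $(\neg p,z,z)$. Finally, put
  \[
    V=V_n\lor\bigvee_{i\le d}|x(i)-\epsilon c(i)|,\qquad \Phi=\bigl(\tfrac12\oplus z(\acc)\bigr)\ominus\bigl(z(\rej)\oplus LV\bigr),
  \]
  where $L=8n+4$ and $LV$ is the $L$-fold truncated sum. The formula~$\Phi$ has polynomial size.

  \emph{Completeness.} Given an accepting run, take a complete binary tree of height~$n$ whose leaves correspond to its $N$ steps. Label each node with the first, middle and last vector of its segment; at leaves, $y$ is arbitrary. Let $p$ be~$1$ at left children and~$0$ at right children, and for~$\mG$ give each child probability~$\frac12$. Both modalities map a function with the values $a\le\epsilon$ and~$0$ on the two children to~$a$. Hence $V=0$ at the root, and $\Phi>\frac12$ there.

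  \emph{Soundness.} Suppose that $\Phi\ge\frac12$ at a state~$s$, and let $\sigma$ be the value of~$V$ at~$s$. Then $z(\rej)+L\sigma\le z(\acc)\le\epsilon$ at~$s$, so $\sigma\le\epsilon$.

  Consider any state with $V_{j+1}\le\sigma$. Apply \cref{lem:select} with $\chi=p$ to $V_j$ and to the $4d$ formulae guarded by~$p$; their bounds sum to at most $(8d+1)\epsilon<\frac14$. We obtain a \emph{left} successor with $V_j\le\sigma$ whose vectors $x$ and~$z$ are within~$\sigma$ of the vectors $x$ and~$y$ of the given state. Using~$\neg p$, we obtain a \emph{right} successor with $V_j\le\sigma$ whose $x$ and~$z$ are within~$\sigma$ of the given $y$ and~$z$.

  Iterating this from~$s$ gives leaves $s_0,\dots,s_{N-1}$, in left-to-right order. Write $x_k,z_k$ for the vectors at~$s_k$. In the supremum norm, we have
  \[
    \|x_0-\epsilon c\|\le(n+1)\sigma,\qquad\|z_k-F_{b_k}(x_k)\|\le\sigma,\qquad\|x_{k+1}-z_k\|\le2n\sigma
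  \]
  for suitable bits~$b_k$, and $z_{N-1}$ is within $n\sigma$ of the vector~$z$ at~$s$. Let $x^*$ be the run determined by these bits. Since the maps~$F_b$ contract by~$\frac12$, induction gives $\|x_k-x^*_k\|\le(4n+2)\sigma$. The same bound follows for the distance between $x_N^*$ and the vector~$z$ at~$s$. Therefore
  \[
    x^*_N(\acc)-x^*_N(\rej)\ge z(\acc)-z(\rej)-L\sigma\ge0,
  \]
  and the run is accepting. If there is no accepting run, then $\max\Phi<\frac12$ by \cref{lem:small}.
\end{proof}

\noindent The description logic \L{}ukasiewicz $\ALC$ differs from our logic of~$\Diamond$ in having no constants and in having fuzzy relations~$R$, with $\sem{\Diamond\phi}(s)=\sup_{s'}(R(s,s')+\sem\phi(s')-1)^+$.

\begin{cor}
  In \L{}ukasiewicz $\ALC$ without terminological axioms, it is \NEXP-complete to decide whether a concept can take the value~$1$.
\end{cor}
\begin{proof}
  Membership is known~\cite{SchroderPattinson11,KulackaEA13}. For hardness, we use two results of H\'ajek. A concept that can take the value~$1$ does so in a model where the suprema needed to evaluate it are attained~\cite{Hajek05}. Moreover, rational numbers can be defined implicitly: there is a constant-free propositional formula~$D$ of polynomial size, with auxiliary atoms, that can take the value~$1$, and does so only if designated atoms have the given rational values~\cite{Hajek06}.

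  In the formulae above, replace $\frac12\ominus\Diamond\chi$ by $\neg\Diamond\chi$, replace the remaining constants by designated atoms, and add the disjunct~$\neg D$ to every~$V_j$. Consider the concept $\neg V\land\neg z(\rej)$. An accepting run gives it value~$1$ as before. Conversely, if it has value~$1$, then the conditions $\Diamond p=\Diamond\neg p=1$ provide left and right successors along edges of weight~$1$. The soundness argument applies to these with $\sigma=0$, and yields a run with $x_N^*(\rej)=0$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

\noindent We have determined the complexity of reasoning with the four modalities for which generalized Kantorovich-Rubinstein duality is established in~\cite{WildEA25}. The characteristic logics of Markov chains and of convex probabilistic automata are \EXP-complete, and remain so when the \L{}ukasiewicz connectives are added. The logics of Hausdorff and L\'evy-Prokhorov distance instead move from \PSPACE\ to \NEXP. In all cases the additional cost lies in exact thresholds, as approximate reasoning stays in polynomial space.

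Our undecidability results also depend on exact thresholds. We leave open whether the largest value of a formula of the quantitative $\mu$-calculus, built from lattice connectives, constants and expectation, can be approximated. \Cref{cor:loops} uses real variables and a set of initial states. It does not settle termination of linear-constraint loops from all initial states, or over the rationals or integers.

\end{document}
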